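\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\calC}{\mathcal{C}}

\title{A Short Proof of Bounded-Delay Enumeration\\ for Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amarilli and Monet (STACS 2023) showed that the language of a deterministic finite automaton (DFA) can be split, in polynomial time, into an optimal number of parts that can each be enumerated with bounded delay. Here, each word is obtained from the preceding one by pushing and popping a bounded number of letters at its two ends. Their algorithm builds a graph of the words close to the language, and amortizes this construction against the output.

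We give a short and self-contained proof of their theorem. We cut the language into pieces, list each piece by iterative deepening in a tree, and interleave the lists by a depth-first search. The only unbounded data structures are stacks, and no amortization is needed. The proof also gives better bounds: the number of edits between consecutive words is linear in the DFA instead of quadratic, and the delay is polynomial instead of exponential. The latter answers a question of Amarilli and Monet.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{enumeration algorithm} lists a set of objects without repetition, and its \emph{delay} is the longest time that it spends between two outputs. For an infinite language, the delay cannot be bounded if words are printed in full. It can be bounded if the algorithm only prints an \emph{edit script} that turns each word into the next. This requires the language to be \emph{orderable}: its words must fit in one sequence whose consecutive terms are at bounded edit distance. For example, $a^*b^*$ is orderable, whereas $a^*+b^*$ needs two sequences.

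Amarilli and Monet~\cite{AM23} settled the case of regular languages. From a DFA~$A$, they compute in PTIME a partition of $\L(A)$ into as few orderable languages as possible. They then enumerate each part with scripts of at most $48|A|^2$ \emph{push-pop} operations, i.e., insertions and deletions at the ends of the word, and with a delay exponential in~$|A|$.

Most of their proof is devoted to this upper bound. They slice the language by length into \emph{strata}, prove by pumping that each stratum is connected under short scripts, and order it by a Hamiltonian path with prescribed endpoints. To compute these paths, they grow a \emph{word DAG} that represents the words near the language without duplicates. An amortized analysis then shows that each stratum is ready before the previous ones have been output.

\subparagraph*{Contributions.}
We prove their main theorem~\cite[Result~1]{AM23} without any of these steps, in the following stronger form.

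\begin{result}
\label{res:main}
Let $A$ be a DFA with $k$ states and a non-empty language. We can compute in PTIME DFAs $A_1,\ldots,A_t$, with $t\leq k$, whose languages partition $\L(A)$ and satisfy the following.
\begin{enumerate}
\item Given $A$ and $i$, a pointer machine enumerates $\L(A_i)$ with scripts of at most $48k$ push-pop operations and with delay polynomial in~$|A|$.
\item There is no partition of $\L(A)$ into fewer than $t$ orderable languages, even for the Levenshtein distance.
\end{enumerate}
\end{result}

As $k\leq|A|$, this implies the original statement. Whether the delay can be polynomial is asked in the conclusion of~\cite{AM23}. The distance bound is tight up to a constant factor, because distinct words of $(a^k)^*$ are at distance at least~$k$.

The proof has two ideas. The first is to group the words by the first state of their run that lies on a cycle. If $c$ labels such a cycle, the words of the resulting \emph{piece} have a unique form $xc^iv$, where $x$ is short and $v$ does not start with~$c$. The words~$v$ form a tree, in which we move by editing the right end. We search this tree again and again, deeper each time, and use the left end to adjust~$i$ so that \emph{each visit to~$v$ gets its own exponent}. Every visit thus yields a new word, and there are no duplicates to detect.

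The second idea joins the pieces. If two pieces contain families $xz^*y$ and $x'z^*y'$, then their enumerations pass close to each other once for each power of~$z$, and in the same order. We cut one enumeration at these points and hang the finite blocks from the other. A depth-first search of the resulting forest reads each enumeration from left to right, so it can be run online.

\subparagraph*{Related work.}
The problem, the machine model, and the use of states with a common loop are from~\cite{AM23}. Our lower bound is their argument, shortened by using a product automaton. Trading letters at one end of the word for loops at the other end also occurs in their proof that strata are connected. What is new here is the upper bound construction.

Amarilli, David, Francis, Marsault, Monet, and Strozecki have studied two special cases. In~\cite{Gray26}, they enumerate $\{0,1\}^n$ with constant delay and constant auxiliary space, reading $w10^j$ as the node~$w$ of a binary tree followed by padding. Our factor $c^i$ plays a similar role. In~\cite{Walks26}, they give sharp distance bounds for ordering the walks of a directed graph, but do not consider the delay. We know of no proof of the general theorem other than that of~\cite{AM23}.

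We use several known tools, and prove what we need about each. The tree of Lemma~\ref{lem:tree} is Eppstein's tree of paths described by their sidetracks~\cite{Epp98}; a related device is used in~\cite{AGM24} to enumerate walks of a given length. Iterative deepening is classical~\cite{Korf85}. Outputting the nodes of a tree according to the parity of their depth goes back to Sekanina~\cite{Sek60} and Karaganis~\cite{Kar68} (see also~\cite{Uno03}), and is used in~\cite{AM23,Gray26}. Storing partial products on a stack to maintain membership in a regular language is folklore; see~\cite{GJLS22} for much more general results.

\subparagraph*{Paper structure.}
Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:partition} constructs the partition and shows that it is optimal. Section~\ref{sec:piece} enumerates a single piece, and Section~\ref{sec:merge} merges the pieces. We conclude in Section~\ref{sec:conc}.

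\section{Preliminaries}
\label{sec:prelims}

Throughout, $A=(Q,\Sigma,q_0,F,\delta)$ is a DFA with $k$ states, a partial transition function, and a non-empty language $\L(A)$. Its size is written~$|A|$, and ``polynomial'' means polynomial in~$|A|$ unless stated otherwise. We extend $\delta$ to words. We assume that $A$ is \emph{trimmed}, i.e., that each state lies on some accepting run.

\subparagraph*{Edit distances and orderability.}
The \emph{push-pop operations} add or remove one letter at the left or right end of a word, and a \emph{script} is a sequence of them. The \emph{push-pop distance} between two words is the length of a shortest script from one to the other. The \emph{Levenshtein distance} allows insertions, deletions, and substitutions at any position, so it is never larger. A \emph{$d$-ordering} of a language is a finite or infinite sequence that contains each of its words exactly once, with consecutive words at distance at most~$d$. A language is \emph{orderable} if it has a $d$-ordering for some~$d$.

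\subparagraph*{Enumeration algorithms.}
An algorithm \emph{enumerates} a language if it outputs scripts which, applied in turn starting from the empty word~$\epsilon$, yield each word of the language exactly once and no other word. Its \emph{delay} bounds the time needed for each script, including the first, so preprocessing is counted. Internally, we label each pop by the letter that it removes, so that scripts can be inverted.

As in~\cite{AM23}, enumeration algorithms run on a \emph{pointer machine}~\cite{Tar79}. Its memory consists of constant-size records linked by pointers, and it has no arithmetic on unbounded integers. We only use two of its abilities, both obtained with linked lists: it can run polynomial-time computations on data of polynomial size, and it can maintain stacks of such data.

\section{Partition and orderability lower bound}
\label{sec:partition}

In this section, we define the automata $A_i$ and prove the second item of Result~\ref{res:main}.

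\subparagraph*{Pieces.}
A state is \emph{loopable} if it lies on a non-empty cycle. Let $\NL(A)$ be the set of accepted words whose run visits no loopable state. We classify the other words by the first loopable state that they visit.

\begin{definition}
For a loopable state $p$, let $X_p$ be the set of words whose run from~$q_0$ ends at~$p$ and visits no loopable state before its end. Let $R_p$ be the set of words accepted from~$p$. If $X_p\neq\emptyset$, we call $p$ an \emph{entry state} and $L_p:=X_pR_p$ its \emph{piece}.
\end{definition}

Thus $\L(A)$ is the disjoint union of $\NL(A)$ and of the pieces. Each piece is infinite, and each word of~$L_p$ has exactly one prefix in~$X_p$.

\begin{lemma}
\label{lem:short}
The words of $\NL(A)$ and of each $X_p$ have length less than~$k$. Each of these sets can be listed explicitly in polynomial time per word.
\end{lemma}

\begin{proof}
To recognize $\NL(A)$, delete the loopable states of~$A$. To recognize $X_p$, delete the loopable states other than~$p$ and the transitions leaving~$p$, and make $p$ the only final state. These DFAs are acyclic, which gives the length bound. Once they are trimmed, every path from the initial state extends to an accepting one, so a backtracking search lists their words in polynomial time per word.
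\end{proof}

\subparagraph*{Classes.}
We next group together the pieces that can reach a common loop label.

\begin{definition}
Two entry states $p,p'$ are \emph{linked} if there are a state $r$ reachable from~$p$, a state $r'$ reachable from~$p'$, and a word $z\neq\epsilon$ with $\delta(r,z)=r$ and $\delta(r',z)=r'$. The \emph{classes} $\calC_1,\ldots,\calC_t$ are the connected components of this relation. We write $L_{\calC}$ for the union of the pieces $L_p$ with $p\in\calC$.
\end{definition}

\begin{example}
The minimal DFA for $a^*b^*+b^*a^*$ has two pieces, $a^+b^*$ and $b^+a^*$. Their entry states are linked by $z=a$, so there is one class. The minimal DFA for $a^*+b^*$ has pieces $a^+$ and $b^+$, and two classes.
\end{example}

\begin{lemma}
\label{lem:link}
We can test in PTIME whether $p$ and $p'$ are linked. If they are, we can compute in PTIME words $x,y,x',y',z$ such that
\[
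xz^*y\subseteq L_p,\qquad x'z^*y'\subseteq L_{p'},\qquad |xy|<3k,\qquad |x'y'|<3k,\qquad |z|\geq 4k.
\]
\end{lemma}

\begin{proof}
We look for a non-empty cycle through a suitable pair $(r,r')$ in the product of~$A$ with itself. Let $z$ be the $4k$-th power of the label of a shortest such cycle. Let $x$ be a word of~$X_p$ followed by a shortest word leading from~$p$ to~$r$, and let $y$ be a shortest word accepted from~$r$. Define $x'$ and $y'$ likewise.
\end{proof}

If there is no entry state, then $\L(A)=\NL(A)$, and Result~\ref{res:main} holds with $t=1$ and $A_1=A$: we list the words by Lemma~\ref{lem:short}, erasing each one before writing the next. From now on, we assume that there is an entry state, so that $1\leq t\leq k$.

Let $A_i$ simulate $A$ while remembering the first loopable state visited, if any. We choose its final states so that
\[
\L(A_1)=\NL(A)\cup L_{\calC_1}\qquad\text{and}\qquad \L(A_i)=L_{\calC_i}\quad\text{for } i>1.
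\]
These DFAs have at most $k(k+1)$ states, are computable in PTIME, and partition $\L(A)$.

\subparagraph*{Lower bound.}
The number of parts cannot be reduced:

\begin{theorem}
\label{thm:lower}
Any partition of $\L(A)$ into languages that are orderable for the Levenshtein distance has at least $t$ parts.
\end{theorem}

\begin{proof}
Let $w,w'\in\L(A)$ be at Levenshtein distance at most~$d$, with $|w|\geq(d+1)(k^2+1)$. The edits remove or change at most $d$ letters of~$w$, and cut the rest into at most $d+1$ intact factors. So $w$ and $w'$ have a common factor of length~$k^2$. Follow their two accepting runs along this factor. Some pair of states $(r,r')$ occurs twice, so $r$ and $r'$ have a common non-empty loop label. In particular they are loopable, so $w\in L_p$ and $w'\in L_{p'}$ for entry states $p$ and $p'$ that reach $r$ and $r'$ respectively. Hence $p$ and $p'$ are linked.

In an infinite $d$-ordering of a subset of $\L(A)$, all words from some point on have length at least $(d+1)(k^2+1)$. By the above, they then all belong to the same~$L_{\calC_i}$. An orderable subset of $\L(A)$ therefore has an infinite intersection with at most one of the $t$ infinite languages $L_{\calC_i}$, and at least $t$ such subsets are needed to cover them.
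\end{proof}

\section{Enumerating one piece}
\label{sec:piece}

In this section, we fix an entry state~$p$ and enumerate~$L_p$. Items (b) and (c) below will be used to merge the pieces.

\begin{proposition}
\label{prp:piece}
The piece $L_p$ has an ordering $S_p$ with the following properties.
\begin{itemize}
\item[(a)] Its first word has length less than $3k$, and $S_p$ can be enumerated with polynomial delay and with scripts of length at most $16k$.
\item[(b)] If $w,w'\in L_p$ and $|w'|\geq|w|+4k$, then $w$ comes before~$w'$.
\item[(c)] Given nondeterministic finite automata (NFAs) of polynomial total size, the algorithm can also report which of them accept each word, still with polynomial delay.
\end{itemize}
\end{proposition}

\subparagraph*{Factoring out a loop.}
Let $c$ be a shortest non-empty word with $\delta(p,c)=p$, let $\ell:=|c|\leq k$, and let $V$ be the set of words of $R_p$ that do not start with~$c$. A word $cw$ is in $R_p$ if and only if $w$ is. Hence $V\neq\emptyset$, and $L_p$ consists of the words
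\begin{equation}
\label{eq:factor}
x\,c^i\,v\qquad\text{with } x\in X_p,\quad i\geq0,\quad v\in V,
\end{equation}
each of which has exactly one such factorization.

The language $V$ has a DFA $B$ with at most $2k$ states. Indeed, add to~$A$ one state for each of the $\ell$ proper prefixes $e$ of~$c$, which is final if $e\in R_p$, and start at the prefix~$\epsilon$. On reading a letter $a$ from~$e$, reject if $ea=c$, go to $ea$ if it is a proper prefix of~$c$, and otherwise go to $\delta(p,ea)$ if this is defined. We trim~$B$.

\begin{lemma}
\label{lem:tree}
The words of $V$ are the nodes of a rooted tree whose root $v_0$ has length less than~$2k$, and in which every node $v$ has at most $2k|\Sigma|$ children. Each child $v'$ of~$v$ satisfies $0\leq|v'|-|v|\leq2k$, and is obtained from~$v$ by at most $4k$ operations at the right end.
\end{lemma}

\begin{proof}
For each non-final state of~$B$, select an outgoing transition that starts a shortest path to a final state. All other transitions of~$B$ are called \emph{sidetracks}. From a state~$s$, there is exactly one path to a final state that uses no sidetrack. Its label $f_s$ is a shortest word accepted from~$s$, so $|f_s|<2k$.

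Cutting the run of $v\in V$ after its last sidetrack gives the \emph{normal form} $v=uf_s$, where $s$ is the state reached by~$u$. If there is no sidetrack, we take $u=\epsilon$. This happens for exactly one word, which is the root~$v_0$. Any other word has the form $v'=u'af_{s'}$, where $a$ is read by the last sidetrack, which leads from some state $r$ to~$s'$. We define its parent to be $u'f_r$. The parent has one sidetrack fewer, so we obtain a tree. The bounds on lengths and operations follow from $|f_r|\leq|af_{s'}|\leq2k$.

Conversely, the children of a word in normal form $uf_s$ are the words
\begin{equation}
\label{eq:children}
u\,g\,a\,f_{s'},
\end{equation}
where $g$ is a prefix of $f_s$ and $a$ labels a sidetrack from the state reached by $ug$ to~$s'$. There are at most $2k|\Sigma|$ choices for $g$ and~$a$.
\end{proof}

\subparagraph*{The ordering.}
Let $h(v):=\lfloor|v|/2\ell\rfloor$. A parent is never longer than its child, so for each $n\geq h(v_0)$ the set $T_n:=\{v\in V\mid h(v)\leq n\}$ is a finite subtree with root~$v_0$. The sequence $S_p$ is produced in \emph{rounds} $n=h(v_0),h(v_0)+1,\ldots$ as follows.
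\begin{quote}
In round $n$, for each $x\in X_p$, do a depth-first traversal of~$T_n$. For each node~$v$, with $j:=n-h(v)$, output $x\,c^{2j}\,v$ on entering~$v$, and output $x\,c^{2j+1}\,v$ on leaving~$v$ after its children have been traversed.
\end{quote}

\begin{example}
Take the one-state DFA for $(a+b)^*$ and $c=a$. Then $X_p=\{\epsilon\}$ and $V=\epsilon+b(a+b)^*$, and the parent of a word is obtained by removing its last letter. Round~$0$ traverses $T_0=\{\epsilon,b\}$ and outputs $\epsilon,b,ab,a$. Round~$1$ outputs $aa,aab,ba,baa,abaa,\ldots,aaab,aaa$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prp:piece}]
\emph{Correctness.} Each round is finite. The word $xc^iv$ of~\eqref{eq:factor} is output exactly once: in round $h(v)+\lfloor i/2\rfloor$, in the traversal for~$x$, on entering $v$ if $i$ is even and on leaving $v$ otherwise. The first word has the form $xv_0$, so its length is less than~$3k$.

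\emph{Lengths.} A word of round $n$ has length $2\ell n+|x|+(|v|\bmod2\ell)$, plus $\ell$ if the exponent is odd. So its length lies in the interval $[2\ell n,\,2\ell n+4k)$. A word that is at least $4k$ letters longer must belong to a later round, which proves~(b).

\emph{Scripts.} Let $xc^iv$ and $xc^{i'}v'$ be consecutive outputs of one traversal. The nodes $v$ and $v'$ are equal, adjacent, or siblings. By Lemma~\ref{lem:tree}, their lengths differ by at most~$2k$, and we can turn $v$ into $v'$ with at most $8k$ operations at the right end. The lengths of the two outputs differ by less than~$4k$, so $\ell|i-i'|<6k$. At the left end, we pop~$x$, push or pop $|i-i'|$ copies of~$c$, and push $x$ back. The total is at most $8k+6k+2k=16k$. Between two traversals, the node remains $v_0$, the exponent changes by one, and $x$ may change, so $3k$ operations suffice.

\emph{Delay.} We list $X_p$ by Lemma~\ref{lem:short} in each round, and use two stacks. The first is a unary counter, with cells numbered $0,\ldots,j$ where $j=n-h(v)$ for the current node~$v$. The second is the stack of the traversal. Its frame for a node in normal form $v=uf_s$ stores $s$, the value $|v|\bmod2\ell$, the right-end script from the parent, and the pairs $(g,a)$ of~\eqref{eq:children} that remain to be tried. We store neither $u$ nor~$n$.

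For a child $v'$ of~$v$, the frame determines $h(v')-h(v)$, which is between $0$ and~$k$. The child is in $T_n$ if and only if this number is at most~$j$, which we check on the top $k+1$ cells of the counter. We pop that many cells when moving to~$v'$, and push them again when returning. A new round pushes one more cell. Thus each move and its script take polynomial time. Since there is an output whenever we enter or leave a node, this proves~(a).

\emph{Membership.} For each given NFA, let $\mu(w)$ be its Boolean transition matrix on the word~$w$, so that $\mu(ww')=\mu(w)\mu(w')$. Store $\mu(c^{2i})$ in cell $i$ of the counter, and store $\mu(u)$ in the frame of~$uf_s$. The matrix of a new cell or frame is that of the one below it, multiplied by $\mu(c^2)$ or by $\mu(ga)$ respectively. The word being output is $x\,c^{2j}\,c^b\,u\,f_s$ with $b\in\{0,1\}$. Its matrix is the product of the two matrices on top of the stacks with those of the short words $x$, $c^b$, and $f_s$, taken in the appropriate order. This proves~(c).
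\end{proof}

\section{Enumerating one class}
\label{sec:merge}

In this section, we fix a class $\calC$ and interleave the sequences $S_p$ for $p\in\calC$. We show:

\begin{theorem}
\label{thm:class}
The language $L_{\calC}$ can be enumerated with polynomial delay and with scripts of length at most~$48k$, starting with a word of length less than~$3k$.
\end{theorem}

\subparagraph*{A forest of words.}
Choose a spanning tree of the link relation on~$\calC$, and root it at some state~$\rho$. For $p\neq\rho$, let $\hat p$ be the parent of~$p$, and let $x_pz_p^*y_p\subseteq L_p$ and $x'_pz_p^*y'_p\subseteq L_{\hat p}$ be given by Lemma~\ref{lem:link}. Let $\alpha_{p,0}$ be the first word of~$S_p$, and define
\[
\alpha_{p,m}:=x_p\,z_p^m\,y_p\quad(m\geq1),\qquad\qquad
\beta_{p,m}:=x'_p\,z_p^m\,y'_p\quad(m\geq0).
\]
We can turn $\beta_{p,m}$ into $\alpha_{p,m}$ with fewer than $6k$ operations. For $m\geq1$, we replace $x'_p$ and $y'_p$ by $x_p$ and~$y_p$. For $m=0$, we erase one word and write the other.

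As $|z_p|\geq4k$, Proposition~\ref{prp:piece} shows that the words $\alpha_{p,m}$ are distinct and occur in $S_p$ by increasing~$m$, and that the same is true of the words $\beta_{p,m}$ in~$S_{\hat p}$. Cutting $S_p$ just before each $\alpha_{p,m}$ therefore splits it into finite \emph{blocks}, where block $m$ starts with~$\alpha_{p,m}$.

We now define a forest on $L_{\calC}$. Its roots are the words of~$L_\rho$. For $p\neq\rho$, the parent of $\alpha_{p,m}$ is $\beta_{p,m}$, and the parent of any other word of~$L_p$ is its predecessor in~$S_p$. In other words, each block is a downward path that hangs from a word of~$L_{\hat p}$.

Following parents from a word of $L_p$ leads to~$L_{\hat p}$, and eventually to a root. Each word has at most $k$ children: at most one in its own piece~$L_p$, and at most one in each $L_{p'}$ with $\hat{p}'=p$. A downward path meets at most $k$ blocks. As blocks are finite, there is no infinite downward path, so every tree of the forest is finite by K\H{o}nig's lemma.

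\subparagraph*{Walking through the forest.}
Let $W$ be the following infinite walk, which starts at the first word of~$S_\rho$. At each root, it does a depth-first traversal of the tree, returns to the root, and steps to the next word of~$S_\rho$. At every node, \emph{the child in the same piece, if any, is visited last}. This walk reaches all of~$L_{\calC}$, and each of its steps is a script of length at most~$16k$.

\begin{lemma}
\label{lem:order}
For each $p\in\calC$, the first visits of $W$ to the words of $L_p$ occur in the order~$S_p$.
\end{lemma}

\begin{proof}
We use induction on the depth of $p$ in the spanning tree, the claim being clear for~$\rho$. Let $p\neq\rho$. When $W$ first reaches $\beta_{p,m}$, it starts by exploring the subtrees of the children that are outside~$L_{\hat p}$. These subtrees contain no word of~$L_{\hat p}$. One of them contains block $m$ of~$S_p$, which is a downward path and is thus reached in order. So all of block~$m$ is reached before any new word of~$L_{\hat p}$. By induction, this is before $\beta_{p,m+1}$, and hence before block $m+1$.
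\end{proof}

\begin{lemma}
\label{lem:walk}
Each step of $W$, with its script, can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each $p\in\calC$, run a copy of the algorithm of Proposition~\ref{prp:piece} as a subroutine. Let it test membership in $x_pz_p^+y_p$ if $p\neq\rho$, and in $x'_{p'}z_{p'}^*y'_{p'}$ for each child $p'$ of~$p$. These languages have NFAs of polynomial size. We keep the copy paused at the first word of $S_p$ that $W$ has not yet reached.

Suppose that $W$ reaches a new word $w\in L_p$. By Lemma~\ref{lem:order}, this is the word at which the copy for $p$ is paused. Its test results tell us for which $p'$ the word $w$ has the form $\beta_{p',m}$, i.e., which children it has in other pieces. The script to such a child only depends on~$p'$ and on whether $m=0$, and $m=0$ holds if and only if $W$ has not yet entered~$L_{p'}$.

We then advance the copy for $p$ by one word, and obtain the script from $w$ to its successor $w^+$ in~$S_p$. If $p=\rho$, then $w^+$ is the next root. Otherwise, $w^+$ is a child of~$w$ if and only if it is not in $x_pz_p^+y_p$, which the copy reports.

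We thus know, in polynomial time, the piece and the script for every word to which $W$ will advance from~$w$. We store them in a frame on the stack of the traversal, together with the inverse of the script that led to~$w$. All later steps from $w$ are read off this frame.
\end{proof}

\subparagraph*{Removing repetitions.}
It remains to choose one visit to each word, which we do by the parity rule of~\cite{Sek60,Kar68}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Follow $W$, keeping track of the parity of the depth in the forest. Output each word of even depth (including the roots) at its first visit, and each word of odd depth at its last visit. Every word of $L_{\calC}$ is then output exactly once, and the first output is the first word of~$S_\rho$.

Consider a step that arrives at even depth. If it goes down or to a new root, it ends with a first visit to a word of even depth. If it goes up, it starts from the last visit to a word of odd depth. Either way, there is an output at one of its two ends. Moreover, a step from odd depth always arrives at even depth, so one of any two consecutive steps is of this kind. Hence there is an output among any three consecutive positions of~$W$.

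Consecutive outputs are therefore at most three steps apart. Concatenating the scripts of these steps gives at most $48k$ operations, computed in polynomial time by Lemma~\ref{lem:walk}.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}]
The DFAs $A_i$ were constructed in Section~\ref{sec:partition}, and the second item is Theorem~\ref{thm:lower}. For $i>1$, the first item is Theorem~\ref{thm:class}. For $i=1$, we first list $\NL(A)$ by Lemma~\ref{lem:short}, erasing each word before writing the next, and then continue with Theorem~\ref{thm:class}. The additional scripts, including the one leading to the first word of~$L_{\calC_1}$, have length less than~$4k$.
\end{proof}

\section{Conclusion and future work}
\label{sec:conc}

We have proved the theorem of Amarilli and Monet with two depth-first traversals, one to list each piece and one to merge the pieces. The resulting algorithm has polynomial delay and scripts of linear length. We have not tried to optimize the constant~$48$ or the degree of the polynomial.

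Two questions remain. First, the stack of Section~\ref{sec:merge} may hold an entire block, which can be exponential in the length of the current word. Can the memory be kept linear in that length, with the same delay? Second, we use determinism to make the pieces disjoint and the factorization~\eqref{eq:factor} unique. The question from~\cite{AM23} of the best delay for nondeterministic automata thus needs other ideas.

\end{document}
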